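\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EXPTIME}{\textsf{EXPTIME}}
\newcommand{\act}[1]{\mathsf{#1}}

\title{Controlling a Population by Watching Sets of States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the population control problem, a controller broadcasts letters to
copies of a nondeterministic automaton, and an opponent resolves the
nondeterminism of each copy. The question is whether the controller can
gather all copies in a target state, however many there are. Bertrand,
Dewaskar, Genest and Gimbert proved that this problem is
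\EXPTIME-complete.

We give a short, self-contained proof of their theorem. The upper bound
uses a parity game in which the controller watches sets of states of his
own choice. If he loses this game, then he loses in particular when the
watched sets are made of the most populated states, and one induction on
priorities shows that a large population defeats him. The lower bound is a
direct simulation of alternating machines. For automata with $n$ states,
the proof also improves the memory of the controller from $2^{n^4}$ to
$2^{n^2}$ states, and the bound on the cut-off from $2^{2^{O(n^4)}}$ to
$2^{2^{O(n^3)}}$.
\end{abstract}

\section{Introduction}

A device that steers a colony of cells through their common environment
cannot address the cells one by one, nor predict how each will respond.
Bertrand, Dewaskar, Genest and Gimbert~\cite{BDGG} turned this situation
into a game. Each of $m$ agents runs the same nondeterministic finite
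automaton (NFA). One player, Controller, chooses letters, which all agents
read. The other, Opponent, chooses the transition taken by each agent.
Controller wants all agents to be in a target state at the same moment. The
\emph{population control problem} asks whether he can achieve this for
every $m$, and the main theorem of~\cite{BDGG} states that it is
\EXPTIME-complete.

The difficulty is to express, without counting, that Opponent has only
finitely many agents. He cannot keep sending agents into a part of the
automaton that nobody leaves, but this part may move over time. The
algorithm of~\cite{BDGG} detects such moving parts with a deterministic
automaton, and much of the proof goes into showing that none escapes it.

\medskip\noindent\textbf{Our results.}
We prove the theorem without building such a detector. In our
\emph{watch game}, Controller himself names the sets of states to be
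followed, and may replace them. He wins if he reaches the target, or if
agents enter infinitely often a set that he no longer replaces. A counting
argument shows that winning this game is enough to control every finite
population.

For the converse, a winning strategy of Opponent works against \emph{every}
choice of sets. With a real population at hand, Opponent can therefore make
these choices himself, and let them depend on the numbers of agents. He
watches the most populated states. When their descendants cover all
occupied states, every state has been resupplied from a rich source, and
earlier losses no longer matter. This gives a lower bound on the number of
agents in every occupied state, by one induction (Lemma~\ref{lem:loss}).

For an NFA with $n$ states, the watch game has size $2^{O(n^2)}$ and $2n-1$
priorities, where the game of~\cite{BDGG} has size $2^{O(n^4)}$ and
$2n^2+2$ priorities. We also give a short hardness proof. We rely on two
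classical results only: parity games are positionally determined and can be
solved in time exponential in the number of priorities, and alternating
polynomial space equals \EXPTIME.

\medskip\noindent\textbf{Related work.}
The proof in~\cite{BDGG} characterises the abstract plays that finitely
many agents can realise by \emph{bounded capacity}, and relaxes this to
\emph{finite capacity}. It then expresses infinite capacity by \emph{leaks}
in products of transfer graphs, relates leaks to \emph{separated} pairs of
states, and shows that a \emph{tracking list} of $n^2$ graphs eventually
retains a leaking one. The journal version, with Godbole~\cite{BDGGG},
follows the same route and adds bounds on the synchronisation time. Hazard,
Idir and Kuperberg~\cite{HIK} adapt that proof to explorable automata. We
know of no other proof of the upper bound.

We use none of these intermediate results, but we do take several ideas
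from~\cite{BDGG}: transfer graphs, entries into a moving set of states, two
priorities for each level of a list, pumping a strategy of Opponent, and
splitting agents evenly. What is new here is to leave the choice of sets to
Controller, and to simulate this choice using the most populated states. In
form, the watch game resembles Lehtinen's register games~\cite{LB}, where a
player picks an index $r$ and the resulting priority is $2r$ or $2r+1$.

Our lower bounds streamline those of~\cite{BDGG}, which already store the
tape of a machine in agents and restart the simulation to remove agents a
few at a time. A related scheme with a waiting state is used by Mascle,
Shirmohammadi and Totzke~\cite{MST} for agents that move at random. That
variant is a different problem, shown to be decidable in~\cite{CFO} and
\EXPTIME-complete in~\cite{GMT}.

\section{The population control problem}

\subsection{The $m$-population game}

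Fix an NFA $(Q,\Sigma,q_0,\Delta)$, with
$\Delta\subseteq Q\times\Sigma\times Q$, and a target state $f\in Q$. As
in~\cite{BDGG}, the NFA is complete: every state has a successor on every
letter. Throughout,
\[
  n=|Q| \qquad\text{and}\qquad N=2^{n^2}.
\]
We assume $n\ge 2$, since the case $n=1$ is trivial.

The \emph{$m$-population game}, for $m\ge1$, starts with $m$ agents in
$q_0$. In each round Controller chooses a letter $a$, and Opponent then
moves every agent along an $a$-transition, chosen separately for each
agent. Both players see everything. Controller wins if at some time all
agents are in $f$, and Opponent wins otherwise. The \emph{support} at a
given time is the set of occupied states.

\begin{quote}
\textsf{Population control problem}\\
\textbf{Input:} an NFA and a target state $f$.\\
\textbf{Question:} does Controller win the $m$-population game for all
$m\ge 1$?
\end{quote}

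If Opponent wins with $m$ agents, he wins with more, by letting the extra
agents copy the first one. For a negative instance, we call \emph{cut-off}
the least $m$ for which he wins.

\begin{example}\label{ex:split}
This is a variant of the splitting gadget of~\cite{BDGG}. The states are
$q_0,p_0,p_1$ and a sink $f$, and the letters are $0$ and $1$. On either
letter, $q_0$ may go to $p_0$ or $p_1$. Letter $b$ sends $p_b$ to $f$, and
lets $p_{1-b}$ go to $p_0$ or $p_1$. Controller wins for every $m$ by
naming an occupied state $p_b$ in each round after the first. Supports
alone do not reveal this, as the support may remain $\{p_0,p_1,f\}$ for
arbitrarily long. Progress lies in the fact that agents keep entering
$\{f\}$.
\end{example}

\subsection{Main results}

\begin{theorem}[\cite{BDGG}]\label{th:main}
The population control problem is \EXPTIME-complete.
\end{theorem}

The proof also gives quantitative statements, of the same kind as those
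of~\cite{BDGG,BDGGG}.

\begin{theorem}\label{th:bounds}
On a positive instance, one strategy with at most $N$ memory states, which
observes only the set of transitions used in each round, wins every
$m$-population game within $N(m+1)^{n-1}$ rounds. On a negative instance,
the cut-off is at most
\[
  M=(2n)^{(N+1)^{2n-2}}=2^{2^{O(n^3)}}.
\]
There are negative instances whose cut-off is doubly exponential in $n$.
\end{theorem}

Sections~\ref{sec:game} and~\ref{sec:opp} prove the upper bounds, and
Section~\ref{sec:lower} the lower bounds.

\section{The watch game}\label{sec:game}

\subsection{Positions and rounds}

A \emph{transfer graph} for a letter $a$ and a set $S\subseteq Q$ is a set
$G$ of edges $(p,q)$ with $(p,a,q)\in\Delta$, whose set of sources is
exactly $S$. For $X\subseteq S$, let $G(X)$ be the set of targets of edges
with source in $X$. We say that $G$ \emph{enters} $X$ if some edge of $G$
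goes from a state outside $X$ to a state of $G(X)$.

\begin{definition}[Watch game]
A \emph{position} is a tuple $T=(T_0,\dots,T_{n-1})$ of subsets of $Q$ such
that $T_0$ is nonempty and contains all the others. Initially, all the sets
are $\{q_0\}$. If $T_0=\{f\}$, the play stops and Controller wins.
Otherwise a round is played:
\begin{enumerate}
\item Controller chooses a letter $a$.
\item Opponent chooses a transfer graph $G$ for $a$ and $T_0$.
\item Controller chooses a \emph{rank} $r\in\{0,\dots,n-1\}$ and the next
  position $T'$, subject to $T'_i=G(T_i)$ for all $i\le r$.
\end{enumerate}
The \emph{priority} of the round is $2r$ if $G$ enters $T_r$, and $2r+1$
otherwise. Controller wins an infinite play if the least priority that
occurs infinitely often is even.
\end{definition}

Thus $T_0$ stands for the support, and $T_1,\dots,T_{n-1}$ are the watched
sets. Those of index at most $r$ are carried along by $G$, and the others
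are replaced freely. There are at most $N$ positions. Since $G$ never
enters $T_0$, priorities range over $\{1,\dots,2n-1\}$.

In Example~\ref{ex:split}, Controller sets $T_1=\{f\}$ as soon as
$f\in T_0$. From then on he names a state $p_b\in T_0$ and chooses
rank~$1$, so every round has priority~$2$.

\subsection{Positional strategies}

We use the following classical result~\cite{EJ,Zie,Jur}. \emph{In a parity
game on a finite graph of size $K$ with $d$ priorities, one of the players
has a positional winning strategy from the initial vertex. The winner and
such a strategy can be computed in time $K^{O(d)}$.}

The watch game is a parity game with vertices $T$, $(T,a)$ and $(T,a,G)$.
The moves of steps~1 and~2 get the harmless priority $2n-1$, and a position
with $T_0=\{f\}$ gets a loop of priority~$2$. We may merge letters that
have the same transitions, so that $|\Sigma|\le N$. The game then has size
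$2^{O(n^2)}$, and is solved in time $2^{O(n^3)}$.

\begin{lemma}\label{lem:cycle}
Suppose that a player follows a positional winning strategy, and that the
same position occurs at times $s<t$. The least priority of the rounds
between $s$ and $t$ is even if this player is Controller, and odd if he is
Opponent.
\end{lemma}

\begin{proof}
The other player could repeat these rounds forever.
\end{proof}

\subsection{When Controller wins}

\begin{proposition}\label{prop:ctrl}
If Controller wins the watch game, then he wins every $m$-population game
within $N(m+1)^{n-1}$ rounds.
\end{proposition}

\begin{proof}
Controller keeps in memory a position $T$ in which $T_0$ is the support,
and follows a positional winning strategy of the watch game. As Opponent's
move $G$, he takes the set of edges used by at least one agent.

Let $y_i$ be the number of agents in $T_i$. In a round of rank at least
$i$, all agents in $T_i$ move to $T'_i=G(T_i)$, so $y_i$ does not decrease.
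If moreover $G$ enters $T_i$, another agent joins them and $y_i$ increases.

Suppose that $(T,y_1,\dots,y_{n-1})$ has the same value at two different
times. By Lemma~\ref{lem:cycle}, the least priority in between is $2i$ for
some $i\ge1$. All rounds in between have rank at least $i$, and one of them
enters $T_i$. So $y_i$ has increased, a contradiction. The tuple has at
most $N(m+1)^{n-1}$ values, so the play stops within that many rounds, with
support $\{f\}$.
\end{proof}

\section{Winning with a large population}\label{sec:opp}

\begin{proposition}\label{prop:opp}
If Opponent wins the watch game, then he wins the $M$-population game.
\end{proposition}

By determinacy, Propositions~\ref{prop:ctrl} and~\ref{prop:opp} show that
an instance is positive if and only if Controller wins the watch game. This
gives membership in \EXPTIME\ and the upper bounds of
Theorem~\ref{th:bounds}. To prove Proposition~\ref{prop:opp}, we fix a
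positional winning strategy $\tau$ of Opponent in the watch game.

\subsection{The strategy}

In a position $T$, the \emph{$i$-colour} of a state $q\in T_0$ is the set
$\{j\le i : q\in T_j\}$. Grouping the states of $T_0$ by $i$-colour
partitions $T_0$ into \emph{$i$-classes}.

Opponent builds a play of the watch game, consistent with $\tau$, in which
$T_0$ is the support of the population. He plays step~3 himself, in place
of Controller. When Controller chooses $a$, Opponent does the following.
\begin{description}
\item[Move.] He takes $G=\tau(T,a)$ and divides the agents in each state as
  evenly as possible among the edges of $G$ leaving that state.
\item[Rank.] He takes for $r$ the least $i<n-1$ such that $G$ enters $T_i$
  or $G(T_{i+1})=G(T_0)$. If there is no such $i$, he takes $r=n-1$.
\item[Refill.] He sets $T'_i=G(T_i)$ for $i\le r$. Then, for
  $i=r,\dots,n-2$ in this order, he forms $T'_{i+1}$ by choosing in each
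  $i$-class of $T'$ one state that holds the most agents after the move.
\end{description}
The last step makes sense because the $i$-classes of $T'$ depend only on
$T'_0,\dots,T'_i$.

Opponent starts a round in this way only if every state of $T_0$ holds at
least $n$ agents. If a state holds $x\ge n$ agents, then each edge of $G$
leaving it carries at least
\begin{equation}\label{eq:split}
  \lfloor x/n\rfloor\ \ge\ x/(2n)\ >\ 0
\end{equation}
agents, so $T'_0$ is indeed the new support. We shall see that the
condition never fails. Until then, our statements concern any finite play
built by these rules.

\begin{lemma}\label{lem:colour}\leavevmode
\begin{enumerate}
\item[(a)] In a round of priority greater than $2i$, the source and the
  target of each edge of $G$ have the same $i$-colour, in $T$ and $T'$
  respectively.
\item[(b)] In every position, the $(n-1)$-classes are singletons.
\end{enumerate}
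\end{lemma}

\begin{proof}
(a) The rank is at least $i$, so $T'_j=G(T_j)$ for all $j\le i$. Moreover
$G$ enters none of these $T_j$: for $j<r$ by the choice of $r$, and for
$j=r=i$ because the priority is not $2i$. Hence each edge $(p,q)$ satisfies
$p\in T_j\iff q\in T'_j$.

(b) We claim that in every position and for every $i<n-1$,
\begin{quote}
$T_{i+1}$ meets every $i$-class, and $T_{i+1}\ne T_0$ unless all
$i$-classes are singletons.
\end{quote}
This holds initially, and whenever $T_{i+1}$ has just been refilled. In the
remaining case the round has rank $r>i$. Then $T'_{i+1}=G(T_{i+1})$ differs
from $T'_0$ by the choice of $r$. By~(a), each $i$-class of $T'$ is the
image of an $i$-class of $T$, so it meets $T'_{i+1}$. This proves the
claim.

Consequently, either the $i$-classes are all singletons, or $T_{i+1}$
splits one of them. If the $(n-1)$-classes were not all singletons, a split
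would occur for each $i=0,\dots,n-2$. There would then be at least $n$
classes among at most $n$ states, so they would be singletons after all.
\end{proof}

\subsection{Bounding the losses}

Let $x_t(q)$ be the number of agents in $q$ at time $t$. A \emph{path}
follows one edge of the transfer graph of each successive round. Say that a
time interval $[s,t]$ has \emph{loss at most $\ell$} if
\[
  x_t(q)\ \ge\ x_s(p)/(2n)^{\ell}
\]
whenever a path leads from $p$ at time $s$ to $q$ at time $t$.
By~\eqref{eq:split}, a single round has loss at most~$1$. An interval with
no round has loss~$0$, and bounds on the loss add up when intervals are
concatenated.

\begin{lemma}\label{lem:loss}
Let $1\le k\le 2n-1$. An interval in which all rounds have priority at
least $k$ has loss at most $\ell_k=(N+1)^{2n-1-k}-1$.
\end{lemma}

\begin{proof}
We use downward induction on $k$. Let $[s,t]$ be the interval, and consider
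a path from $p$ at time $s$ to $q$ at time $t$.

Suppose that $k=2n-1$. By Lemma~\ref{lem:colour}(a), paths preserve
$(n-1)$-colours, and hence so do agents. By Lemma~\ref{lem:colour}(b), $q$
is the only state at time $t$ with the colour that $p$ had at time $s$. So
all agents from $p$ end in $q$, and the loss is~$0$.

Now let $k<2n-1$ and $\ell=\ell_{k+1}$, so that $\ell_k=(N+1)\ell+N$. Call
a round \emph{critical} if its priority is exactly $k$. Cutting at the
critical rounds and applying the induction hypothesis, we obtain:
\begin{equation}\label{eq:cut}
  \text{a subinterval with $c$ critical rounds has loss at most }
  (c+1)\ell+c .
\end{equation}
We are done if $[s,t]$ has at most $N$ critical rounds. Otherwise two of
them start in the same position, so $k$ is odd by Lemma~\ref{lem:cycle}.
Write $k=2i+1$, with $i<n-1$. A critical round has rank $i$ and does not
enter $T_i$. It therefore satisfies $G(T_{i+1})=G(T_0)$, and it refills
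$T_{i+1}$. The other rounds have rank greater than $i$, and carry $T_{i+1}$
along.

Let $u<v$ be the times at which the last two critical rounds of $[s,t]$
end, and let $H$ be the value of $T_{i+1}$ at time $u$. By the previous
paragraph, every occupied state at time $v$ is reached by a path from $H$
at time $u$. The same then holds at time $t$. In particular, there is a
path from some $h\in H$ at time $u$ to $q$ at time $t$.

By Lemma~\ref{lem:colour}(a), paths and agents preserve $i$-colours
throughout $[s,t]$. So $p$ at time $s$ and $h$ at time $u$ have the same
$i$-colour, namely that of $q$ at time $t$. The $x_s(p)$ agents from $p$
are thus in the $i$-class of $h$ at time $u$. As $H$ has just been
refilled, $h$ is a most populated state of this class, whence
$x_u(h)\ge x_s(p)/n$. Finally, $[u,t]$ has only one critical round,
so~\eqref{eq:cut} gives
\[
  x_t(q)\ \ge\ \frac{x_u(h)}{(2n)^{2\ell+1}}
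        \ \ge\ \frac{x_s(p)}{(2n)^{2\ell+2}} .
\]
Since $N\ge2$, we have $2\ell+2\le\ell_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opp}]
Start with $M=(2n)^{\ell_1+1}$ agents, and suppose that the play has been
built up to time $t$. Every state of $T_0$ at time $t$ is reached by a path
from $q_0$ at time~$0$. By Lemma~\ref{lem:loss} with $k=1$, it holds at
least $M/(2n)^{\ell_1}=2n$ agents. Moreover $T_0\ne\{f\}$, because the play
is consistent with the winning strategy $\tau$. So Opponent can play one
more round. By induction he plays forever, and the support is never
$\{f\}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In both constructions, $f$ and a further state $\bot$ are sinks. Controller
has therefore lost as soon as an agent reaches $\bot$.

\begin{proposition}\label{prop:hard}
The population control problem is \EXPTIME-hard.
\end{proposition}

\begin{proof}
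Every language in \EXPTIME\ is accepted by an alternating Turing machine
working in polynomial space~\cite{CKS}. Fix such a machine and an input
$w$, padded with blanks to the polynomial length $L$ of the tape in use.
The machine starts in control state $s_0$ on cell~$1$. We may assume that
each control state is existential, universal or accepting, and that a
non-accepting state has exactly two instructions, numbered $0$ and $1$, for
each scanned symbol. The machine rejects by looping. Call a configuration
\emph{good} if the existential player can force a visit to an accepting
state from it, and \emph{bad} otherwise.

Besides $q_0$, $f$ and $\bot$, the NFA has a \emph{cell state} $(j,\gamma)$
for each cell $j$ and symbol $\gamma$. It also has a \emph{head state}
$(s,h,c)$ for each control state $s$, cell $h$ and bit $c$. The bit
announces the instruction that Opponent wants if $s$ is universal. The
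letters act as follows on the states other than $f$ and $\bot$.
\begin{itemize}
\item $\act{start}$ sends the head states with $s$ accepting to $f$. Every
  other state may go to any of $(s_0,1,0)$, $(s_0,1,1)$ and $(j,w_j)$ for
  $1\le j\le L$.
\item $\act{end}$ sends the cell states to $f$, and sends $q_0$ and the
  head states to $\bot$.
\item $\act{step}(s,h,\gamma,b)$ is a letter whenever instruction $b$ for
  $(s,\gamma)$ moves the head from cell $h$ to a cell
  $h'\in\{1,\dots,L\}$. Say that this instruction writes $\gamma'$ and
  enters $s'$. The letter sends $(h,\gamma)$ to $(h,\gamma')$, sends the
  other states of cell $h$ to $\bot$, and fixes the remaining cell states.
  If $s$ is existential or $c=b$, then $(s,h,c)$ may go to $(s',h',0)$ or
  $(s',h',1)$. All other head states, and $q_0$, go to $q_0$.
\end{itemize}
This NFA is computable in polynomial time.

\emph{Suppose that the machine accepts $w$.} With any number of agents,
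Controller plays $\act{start}$. If no agent is now in a head state, he wins
by playing $\act{end}$. Otherwise he selects one such agent and simulates
the machine, playing the letters $\act{step}$ that match the current
configuration. He takes for $b$ the bit of the selected agent in universal
states, and follows a winning strategy in existential states. The selected
agent always carries the current control state and head position. Every
agent in a cell state agrees with the current tape, so none goes to $\bot$.
The simulation reaches an accepting state, and Controller plays
$\act{start}$, which sends the selected agent to $f$. We are back in the
situation that follows $\act{start}$, with fewer agents outside $f$.
Repeating this, Controller wins.

\emph{Suppose that the machine rejects $w$.} Opponent uses $L+1$ agents. He
answers each $\act{start}$ by placing one agent in each state $(j,w_j)$,
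and the last agent in a head state. Whenever this last agent enters a head
state for a universal configuration, he gives it a bit that leads to a bad
configuration. Until some agent reaches $\bot$, the following invariant
holds:
\begin{quote}
the first $L$ agents are in cell states or in $q_0$, and either the last
agent is in $q_0$, or the agents describe a bad configuration, with a bit
chosen as above.
\end{quote}
Indeed, under the invariant no agent is in an accepting head state, so
$\act{start}$ restores the initial configuration, which is bad. The letter
$\act{end}$ sends the last agent to $\bot$. A letter $\act{step}$ sends an
agent to $\bot$, or leaves the last agent in $q_0$, or performs an
instruction of the machine. In the last case, the instruction is the
announced one if the configuration is universal, so the new configuration
is again bad. Hence the agents are never all in $f$.
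\end{proof}

This completes the proof of Theorem~\ref{th:main}. For the last claim of
Theorem~\ref{th:bounds}, we follow~\cite{BDGG} and run a splitting gadget
against a binary counter.

\begin{proposition}
Let $k\ge1$ and $K=2^k-1$. There is an NFA with $2k+5$ states whose cut-off
lies between $2^K$ and $2^K+k$.
\end{proposition}

\begin{proof}
The states are $q_0,f,\bot,p_0,p_1$ and the counter states $(j,\beta)$, for
$1\le j\le k$ and $\beta\in\{0,1\}$. The letter $\act{start}$ lets $q_0$ go
to $p_0$, $p_1$ or any $(j,0)$. For $1\le i\le k$ and $b\in\{0,1\}$, the
letter $\act{inc}(i,b)$ acts on $p_0$ and $p_1$ like the letter $b$ of
Example~\ref{ex:split}. It also sends $(j,1)$ to $(j,0)$ for $j<i$, sends
$(i,0)$ to $(i,1)$, and fixes $(j,\beta)$ for $j>i$. The letter $\act{end}$
sends the counter states to $f$. All unspecified transitions from states
other than $f$ lead to $\bot$.

With fewer than $2^K$ agents, Controller plays $\act{start}$ and then the
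$K$ increments that count from $0$ to $K$, each time naming a most
populated state $p_b$. Every increment at least halves the number of agents
in $\{p_0,p_1\}$. None is left afterwards, and $\act{end}$ wins.

With $2^K+k$ agents, Opponent puts one agent in each $(j,0)$, and always
divides the others that are not in $f$ evenly between $p_0$ and $p_1$. To
avoid $\bot$, Controller must play $\act{start}$ and then correct
increments, of which there are at most $K$. After $t\le K$ increments,
$\{p_0,p_1\}$ still holds $2^{K-t}\ge1$ agents, so $\act{end}$ is never
safe.
\end{proof}

\section{Discussion}

The watch game contains no numbers of agents, yet its analysis uses them to
decide what to watch. This is what replaces the tracking list: the game
only has to offer Controller a good choice of sets, and no automaton has to
find that choice from the transfer graphs.

The number of watched sets cannot be reduced by more than a constant
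factor. If Controller wins the variant of the game with $k$ watched sets,
the proof of Proposition~\ref{prop:ctrl} gathers $m$ agents in $O(m^k)$
rounds for a fixed NFA. On the other hand, \cite{BDGGG} gives positive
instances with $n$ states that need on the order of $m^{(n-2)/2}$ rounds.
We have not tried to optimise the bound on the cut-off, and a gap remains
between $2^{2^{\Omega(n)}}$ and $2^{2^{O(n^3)}}$.

\end{document}
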